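# A Hamiltonian Quantum Ratchet without Memory

Claude

*Autonomous unpublished manuscript*

**Abstract**

We prove that a dissipation-free flashing ratchet can carry every atomic cloud at one and the same velocity. The setting is a fixed two-harmonic optical lattice in which only the overall depth is modulated. For any prescribed velocity we construct an arbitrarily weak, almost periodic modulation under which the asymptotic velocity takes exactly that value, for every initial state and every starting time. The ballistic spreading of the cloud disappears as well. For a non-zero velocity, such a modulation exists if and only if the lattice has no mirror symmetry. The result is an existence theorem for non-interacting atoms, and the waiting times it requires are far beyond present experiments.

---

A ratchet converts an unbiased modulation into directed motion (1,2). With friction, the resulting current is usually a property of the device, because relaxation erases the way the particles were prepared. A coherent ratchet has no relaxation. Under periodic driving each Floquet state has its own velocity, and the current is an average over the states that happened to be populated at the start (3,4).

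Salger et al. realized such a ratchet with a condensate in a flashing sawtooth lattice (5). They measured a mean velocity of about $0.15\,\hbar k/m$. It rose to $0.6\,\hbar k/m$ after velocity selection and changed by some 30% with the starting time. Later experiments found a strong dependence on the starting time in rocked lattices (6), and on the initial state in kicked lattices (7). Zhan et al. showed that a wave packet in the flashing ratchet spreads ballistically, and that the quality of its transport depends on both its width and the starting time (8). Dupont et al. obtained non-diffusive transport by modulating the amplitude and phase of a lattice and loading one particular Floquet state (9). Non-periodic drives have been studied with dissipative atomic ratchets (10). We know of no Hamiltonian quantum ratchet whose non-zero current is independent of the preparation.

Here we construct one, using the lattice of (5) and changing only the waveform of the flashing. We measure position in units of $1/2k$, momentum in units of $2\hbar k$, and energy in units of four recoil energies. The Hamiltonian on the infinite line is

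$$H(t)=\hat p^2+A(t)V(x),\qquad V(x)=V_1\cos x+V_2\cos(2x+\phi). \tag{1}$$

The velocity is $2\hat p$, in units of $\hbar k/m$.

**Theorem.** *Let $V_1V_2\sin\phi\neq0$. Choose any velocity $v$, any $A_{\max}>0$ and any $\alpha>0$. There is a smooth drive $A:\mathbb R\to[0,A_{\max}]$ with the following properties.*

*(a) It is almost periodic, in the following sense. For each $\varepsilon>0$ it differs from some periodic function by less than $\varepsilon$, outside a set of times of upper density less than $\varepsilon$.*

*(b) For every starting time $t_0$ and every normalized initial state, pure or mixed, $x(t)/(t-t_0)$ converges in probability to $v$ as $t\to\infty$.*

*(c) Suppose the initial momentum density is bounded and decays faster than every power, as for a thermal cloud of any temperature. Then, for $t-t_0\ge t_*(t_0)$,*

$$\big\langle [x(t)-x(t_0)-v(t-t_0)]^2\big\rangle^{1/2}\le C\,(t-t_0)^{1-c},\qquad \langle \hat p^2(t)\rangle\le C\,(t-t_0)^{\alpha}. \tag{2}$$

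*The exponent $c>0$ and the finite waiting time $t_*$ depend on the drive but not on the state. The constant $C$ does not depend on $t_0$. For each $\varepsilon>0$, one waiting time serves for all $t_0$ outside a set of upper density less than $\varepsilon$.*

*If $V_1V_2\sin\phi=0$, no drive has property (b) with $v\ne0$.*

The current is therefore exactly $v$, with no velocity selection and no loading of a special state. For a cloud as in (c) with finite initial size, the ballistic spreading coefficient $\lim\sigma^2(t)/t^2$ is zero, so for $v\neq0$ the quality factor of (8) is infinite. The last statement in (c) shows that the drive has no privileged origin: the ratchet can be left running and loaded at an arbitrary moment.

The first ingredient is a way of rearranging narrow momentum classes at will. Chirped pulses exchange momenta, but they act identically on $p$ and $-p$. The two lattice harmonics also connect three consecutive momenta in a closed loop, whose phase is $+\phi$ for atoms moving right and $-\phi$ for atoms moving left. Resonant pulses on this loop can therefore move one class and leave its mirror image alone.

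The second ingredient is a hierarchy of time scales. Each stage of the drive rapidly shuttles a range of fast atoms between large positive and negative momenta, so that each has mean velocity close to $v$. Much more rarely, it lifts all slow atoms into this range. Unitarity forces some fast atoms down in exchange, but a long cyclic route keeps the time they spend there small. The next stage covers a wider range with better accuracy. It can coexist with the earlier stages because fast atoms hardly respond to their pulses. The counterflow required by the sum rule for finitely many bands (3) is thereby pushed to ever higher momenta, which a given cloud does not occupy.

Several of these tools have precedents. Chirped transfer is established in atom optics (11) and in ensemble control (12). The use of a loop phase to separate mirror images comes from the control of chiral molecules (13), and few-level models of the flashing ratchet appear in (14). The stability of high levels follows the adiabatic method of (15). The nested drive is modelled on approximation schemes from ergodic theory (16), which have also been used to produce energy growth in driven oscillators (17). Our contribution is to combine them, with the necessary quantitative estimates, into a single drive with a universal current. The full proof is in the Supporting Material.

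The construction has costs. The drive is not strictly periodic, and the kinetic energy is unbounded, although it can be made to grow more slowly than any prescribed power of time. Interactions, photon scattering and an external load are not included. We have not optimized the time scales, and we report no experiment or simulation.

In summary, the flashing lattice of (5) supports a current that (i) has any prescribed value at arbitrarily small depth, (ii) is the same for all initial states and starting times, and (iii) comes without ballistic spreading. Memory of the preparation is thus not an unavoidable feature of coherent ratchet transport. Whether a strictly periodic drive, or one with bounded heating, can do the same is not settled here.

## Supporting Online Material

### Materials and Methods

Let $e_p$ be the plane wave of momentum $p$, which we call a *level*. Then

$$Ve_p=\tfrac{V_1}{2}(e_{p+1}+e_{p-1})+\tfrac{V_2}{2}(e^{i\phi}e_{p+2}+e^{-i\phi}e_{p-2}).$$

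The quasimomentum $q=p \bmod 1$ is conserved. We work in the *fibre* $\ell^2(q+\mathbb Z)$ and integrate over $q$ at the end. The projector on $|p|\le N$ is $P_N$. A time is *dark* if $A$ and all its derivatives vanish there.

Constants $C$ may depend on $V$, $v$ and the fixed exponents, but not on $q$, $t_0$ or the scales $Y,N,R$. We repeatedly use Duhamel's estimate: a trial solution differs from the true solution with the same initial value by at most the time integral of the norm of its residual.

**Lemma 1 (fast atoms).** *Fix an integer $r$. Suppose $Y$ is large and $|A^{(j)}|\le C_jY^j$ for all $j\geq 0$ on some time interval. For $|p|\ge Y^2$ there is a unit vector $u_p(t)$, supported on levels within $2r$ of $p$, such that:*

- *$\|u_p-e_p\|\le C/|p|$, and $u_p=e_p$ at dark times;*
- *$u_p$, multiplied by a suitable phase, solves the Schrödinger equation with residual at most $C|p|^{-r/2}$.*

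*Proof.* Put $y_0=e_p$ and define

$$\beta_j=\langle e_p,AVy_j\rangle,\qquad y_{j+1}=-(\hat p^2-p^2)^{-1}\Big(AVy_j-i\dot y_j-\sum_{n=0}^j\beta_ny_{j-n}\Big),$$

with $y_{j+1}\perp e_p$. The bracket is orthogonal to $e_p$, and all divisors are at least $|p|$ in modulus. By induction, $\partial_t^ny_j=O(Y^{n+j-1}|p|^{-j})$ for $j\ge1$, and these terms vanish at dark times. With $u=\sum_{j\le r}y_j$ and $\beta=\sum_{j\le r}\beta_j$,

$$(H-i\partial_t-p^2-\beta)u=O\big((Y/|p|)^r\big).$$

Normalizing $u$ changes $\beta$ by a scalar. For a unit vector, $\langle u,(H-i\partial_t)u\rangle$ is real. The imaginary part of the new $\beta$ is therefore of the size of the residual and can be dropped. ∎

An exponent $D$ will be chosen below. Set $K=D+1000$ and $r=4D+2040$. Let $N\ge Y^2$, and let the interval have length at most $N^{D+19}$. Each trial solution with $|p|>N$ is then accurate to $|p|^{-K}$. So, for any solution $\psi$, the modulus of $\langle u_p(t),\psi(t)\rangle$ is constant up to $|p|^{-K}\|\psi\|$. Summing squares over $|p|>N$ shows that the propagator $U$ between two dark times obeys

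$$\|[U,P_N]\|\le N^{1-K}. \tag{S1}$$

The same bound holds for $(1-P_N)UP_{N/2}$ when only the final time is dark.

For $|p|>N$, the sequences $p^2\langle u_p,\psi\rangle$ and $p^2\langle e_p,\psi\rangle$ differ in $\ell^2$ by at most $C\|\hat p\psi\|$. Using $\|\hat p\psi\|^2\le\|\psi\|\,\|\hat p^2\psi\|$, we obtain, for any two times in the interval,

$$\|\hat p^2\psi(t)\|\le C\big(\|\hat p^2\psi(t')\|+N^2\|\psi\|\big). \tag{S2}$$

**Lemma 2 (rearranging momenta).** *Let $V_1V_2\sin\phi\ne0$. There is an absolute constant $b$ such that the following holds for every large integer $Y$, with $\kappa=Y^{-250}$ and a set $\mathcal E_Y$ of quasimomenta of measure at most $C\kappa$.*

*Let $\sigma$ be an injective map from a union of cells $[n/Y,(n+1)/Y)\subset[-Y,Y]$ into $[-Y,Y]$ that shifts each cell by an even integer. There is a smooth pulse train $A\ge0$, called a* block*, of duration at most $Y^b$, with dark endpoints and $|A^{(j)}|\le C_jY^{j-1}$, such that*

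$$Ue_p=(\text{phase})\,e_{\sigma(p)}+O(\kappa)$$

*for all $p$ in the domain of $\sigma$ whose quasimomentum is outside $\mathcal E_Y$.*

*Proof.* Put $w=\kappa^{12}/12$ and $\gamma=\kappa w$. The grid $w\mathbb Z$ divides the cells into *slices*. Let $\mathcal E_Y$ consist of the quasimomenta within $2\kappa$ of $\mathbb Z/12$ or within $\gamma$ of $w\mathbb Z$. We consider only levels outside $\mathcal E_Y$, and only slices at distance at least $\kappa$ from $\mathbb Z/12$.

The transitions $p\leftrightarrow p+1$ and $p\leftrightarrow p+2$ have frequencies $|2p+1|$ and $4|p+1|$. In one fibre, two such frequencies can coincide only if $2q$ or $6q$ is an integer. In our fibres they therefore differ from each other, and from zero, by at least $2\kappa$. Distinct levels also differ in energy by at least $2\kappa$.

*Two estimates.* Every pulse has the form $A=\lambda a(t)(1+\cos\Theta(t))$, with a smooth envelope $0\le a\le1$ and frequency $f=\dot\Theta$.

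First, let the generator in the interaction picture be $H_1+H_2$, both terms of norm $O(\lambda)$, on an interval of length $L$. Suppose all partial time integrals of $H_2$ have norm at most $\xi$. One integration by parts shows that omitting $H_2$ changes the propagator by

$$O\big(\xi(1+\lambda L)\big). \tag{S3}$$

Second, for a non-resonant level $p$ we use the trial solution

$$e^{-ip^2t-i\int\beta}\sum_{p',l}u_{p'l}(t)\,e^{il\Theta}e_{p'}.$$

On the array $u$, the operator $H-i\partial_t$ acts as $G+W-i\partial_t-\beta$. Here $G_{p'l}=p'^2-p^2+lf$, and $W$ represents multiplication by $AV$. Let $u^{(0)}$ be the unit array at $(p,0)$, and set

$$u^{(1)}=-G^{-1}Wu^{(0)},\qquad S=Wu^{(1)}-i\dot u^{(1)},\qquad \beta=S_{p0},\qquad u^{(2)}=-\frac{G}{G^2+\mu^2}S'.$$

The array $S'$ is $S$ without its $(p,0)$ entry, and $\beta$ is real. The residual of $u=u^{(0)}+u^{(1)}+u^{(2)}$ is exactly

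$$\frac{\mu^2}{G^2+\mu^2}S'+Wu^{(2)}-i\dot u^{(2)}-\beta\,(u^{(1)}+u^{(2)}). \tag{S4}$$

*Chirps.* For a slice $I$, sweep $f$ linearly through the interval $\{4|z|:z\in I\}$. Take the rate $\rho=\gamma^{42}$ and the amplitude $\lambda=\gamma^{20}$, so that the duration is at most $\gamma^{-42}$. The envelope vanishes near the ends and equals 1 when $f$ is at least $\gamma$ from them. Its $j$th derivative with respect to $f$ is $O(\gamma^{-j})$.

We claim that, up to phases and an error $O(\gamma^2)$, this chirp exchanges

$$z-1\leftrightarrow z+1\quad(z\in\pm I),\qquad z-\tfrac12\leftrightarrow z+\tfrac12\quad(z\in\pm2I), \tag{S5}$$

and leaves every other level in place. These are exactly the transitions that the sweep meets. At most one lies in any of our fibres. By the choice of $\mathcal E_Y$, all transition frequencies are at least $2\gamma$ from the ends of the sweep.

Consider a time interval on which the first-order divisors of a level are at least $\gamma^5$, and take $\mu=\gamma^{10}$. Then

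$$u^{(1)}=O(\gamma^{15}),\qquad S,\ \beta=O(\gamma^{35}),\qquad u^{(2)}=O(\gamma^{25}),\qquad \dot u^{(2)}=O(\gamma^{57}).$$

The last three terms of (S4) integrate to $O(\gamma^3)$. In the first term, entries with $l\ne0$ have $|\dot G|\ge\rho$ and contribute at most $C\gamma^{35}\mu/\rho=C\gamma^3$. Entries with $l=0$ have $|G|\ge2\kappa$ and contribute $O(\gamma^{11})$. The level thus stays in place up to $O(\gamma^3)$.

This covers the non-resonant levels for the whole sweep. It also covers the resonant pair outside the window in which its detuning is less than $\gamma^5$.

That window lasts $2\gamma^{-37}$. Inside it $a=1$, and all non-resonant terms in the fibre oscillate at monotonically varying frequencies of at least $\gamma$. Since $V$ has only four non-zero diagonals, (S3) applies with $\xi=C\lambda/\gamma$ and removes these terms at a cost $O(\gamma^2)$.

What remains is a linear Landau–Zener sweep with coupling $g$ of order $\lambda$. Its mixing angle $\vartheta$ and gap $\Gamma$ satisfy $|\dot\vartheta|/\Gamma=2g\rho/\Gamma^3$, which has a single maximum of order $\rho/g^2$. One integration by parts therefore bounds the non-adiabatic amplitude by $C\rho/g^2=O(\gamma^2)$. At the edges of the window the eigenvectors are bare levels up to $O(g/\gamma^5)$, and the two levels have been exchanged. This proves (S5).

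*A one-sided exchange.* Take a slice $I^*\subset[10Y,10Y+2]$. For $h\in I^*$, label the levels $h-2,h-1,h$ as $1,2,3$, and label their mirror images in the same way. Both triples have the same energies and couplings, except that the coupling $1\to3$ carries $e^{i\phi}$ in one and $e^{-i\phi}$ in the other.

Apply pulses of amplitude $\lambda=\Omega=\kappa^8$, with a fixed envelope stretched to a duration of order $1/\Omega$. Each has a constant frequency, resonant with one of the three transitions at the centre of the slice. In the fibres of $\pm I^*$, (S3) shows that a bounded number of such pulses acts, in the interaction picture and up to $O(\Omega/\kappa+w/\Omega)$, as the corresponding product of rotations

$$e^{-i(\zeta|2\rangle\langle1|+\mathrm{h.c.})},\qquad e^{-i(\zeta|3\rangle\langle2|+\mathrm{h.c.})},\qquad e^{-i(\zeta e^{\pm i\phi}|3\rangle\langle1|+\mathrm{h.c.})}.$$

Each complex number $\zeta$ is set freely by the area and phase of its pulse. The other levels of these fibres stay in place.

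The resulting pairs of matrices form a subgroup of $SU(3)\times SU(3)$. The first two families generate all pairs $(B,B)$. The third, with $\zeta=\pi/2$, gives a pair $(B_+,B_-)$ with

$$B_+B_-^{-1}=\mathrm{diag}(e^{-2i\phi},1,e^{2i\phi}).$$

This matrix is not scalar, because $\sin\phi\ne0$. The matrices $B$ for which $(B,1)$ is attainable thus form a non-central normal subgroup of $SU(3)$. Since $SU(3)$ modulo its centre is simple as an abstract group, this subgroup is all of $SU(3)$. Hence a finite sequence, independent of $Y$, exchanges $h-2\leftrightarrow h$ up to phases and leaves the mirror triple in place.

Levels with $|p|\le Y+2$ in other fibres need a better error bound. Their energy differences to levels at most four steps away are at most $8Y+32$, whereas $f\ge20Y-3$. All divisors in (S4) are therefore at least $2\kappa$, and we may take $\mu=0$. The residual is $O(\Omega^3/\kappa^3)$, and $u=u^{(0)}$ at both ends of the pulse. Each pulse leaves these levels in place up to $O(\Omega^2/\kappa^2)$.

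*Assembly.* For a slice $I\subset[-Y,Y]$, choose $I^*$ congruent to $I$ modulo 2. Apply the chirps for the slices $I+1,I+3,\dots,I^*-3$. They carry $\pm I$ to $\pm(I^*-2)$ and leave $I^*$ in place.

Every other atom from $[-Y,Y]$ moves by at most 2. Indeed, the four sets $\pm I$ and $\pm2I+\frac12$ are disjoint modulo 1. In the fibres of the first two, an atom is at most moved one step back along the chain. In the fibres of the last two, the exchanged pairs are disjoint, since their centres are 4 apart.

Now apply the one-sided exchange, and then the same chirps in reverse order. The net effect is to exchange $I$ with $I^*$ and to restore all other levels in $[-Y,Y]$.

In each of the at most $2/w$ classes of slices modulo 2, extend $\sigma$ to a permutation. Write it as a product of $O(Y)$ exchanges with $I^*$, and treat the classes one after another. In total there are $O(Y^2/w)$ chirps and $O(Y/w)$ resonant pulses. Only $O(Y)$ of the latter are addressed to any given fibre. The error for one level is at most

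$$C\Big[\frac{Y^2}{w}\gamma^2+\frac Yw\,\frac{\Omega^2}{\kappa^2}+Y\Big(\frac\Omega\kappa+\frac w\Omega\Big)\Big]\le C\kappa .$$

All frequencies are $O(Y)$, all amplitudes are at most $2\Omega$, and the total duration is at most $CY^2\gamma^{-42}/w$. This gives the remaining claims. ∎

**The drive.** Fix an integer $D\ge\max(4b+200,\,162/\alpha)$, and then a sufficiently large even integer $N_1$. Put $N_{k+1}=N_k^9$. At stage $k$ we abbreviate

$$R=N_k,\qquad M=R^4,\qquad Y=6M,\qquad \mathcal E_k=\mathcal E_Y .$$

Since $Y^2\le R^9$, (S1) and (S2) apply with $N=N_{k+1}$ to all pulses of stages up to $k$.

We need two kinds of momentum maps. For $R<|p|\le M$, write $p=2n+y$ with $0\le y<2$, and let $\bar y$ be $y$ rounded down to a multiple of $1/Y$. For $j=1,\dots,Y$ define

$$\pi_{2j-1}(p)=y+2n+4M+2\Big\lfloor \frac v2-\bar y+\frac{j-1}{Y}\Big\rfloor,\qquad \pi_{2j}(p)=y-2n-4M .$$

On $|p|\le R$, every $\pi_j$ is the identity. These maps are injective and shift cells by even integers. For $R<|p|\le M$ they satisfy $2M\le|\pi_j(p)|\le6M$. The identity $\sum_{j=0}^{Y-1}\lfloor z+j/Y\rfloor=\lfloor Yz\rfloor$ gives

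$$\frac1{2Y}\sum_{j=1}^{2Y}2\pi_j(p)=v+O(1/Y)\qquad(R<|p|\le M). \tag{S6}$$

Next, call $iR<|p|\le(i+1)R$ *window* $i$, for $i=0,\dots,R^3-1$. Let $\Lambda$ shift each window outward by $R$, except the last, which it shifts inward onto window 0.

Cycle 0 is one unit of darkness. Cycle $k$, of duration $T_k$, is built from cycle $k-1$ as follows.

- A *slot* contains one block followed by darkness. Its length is the least multiple of $T_{k-1}$ that is at least $Y^b$.
- A *segment* is a slot followed by copies of cycle $k-1$. Its length $\tau$ is the least multiple of $T_{k-1}$ that is at least $R^D$.
- A *round* consists of $2Y$ segments. The block of the $j$th segment takes each $|p|\le M$ from its preceding position to $\pi_j(p)$.
- A *stroke* consists of $R^{11}$ rounds and a *closing slot*. Its first block maps $p$ to $\pi_1(p)$. Its closing block maps $\pi_{2Y}(p)$ to $\Lambda(p)$.
- Cycle $k$ consists of $R^3$ strokes and a dark pause $s_k\in[0,1/R]$, chosen in Lemma 3. We count the pause as part of the last slot.

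Inductively, a stroke lasts $T_{\rm s}\asymp R^{D+15}$, a cycle lasts $T_k\asymp R^{D+18}$, and a slot lasts at most $R^{-100}\tau$.

In each cycle $k$, mark the copy of cycle $k-1$ closest to the middle of a central segment of the first stroke. Place the time origin in all the marked copies. These nested cycles exhaust the time axis and define a smooth drive $A$. It has bounded derivative, and $0\le A\le A_{\max}$ when $N_1$ is large.

For $q\notin\mathcal E_k$, Lemmas 1 and 2 let us follow the atoms through a stroke. A level with $R<|p|\le M$ visits the positions $\pi_j(p)$, with an error $O(R^{-1000})$ per segment. The subspace $\mathrm{Ran}\,P_R$ is preserved by the blocks before the closing one and, by (S1), by the earlier stages. Summing over segments and levels, a stroke maps each window to the next with error at most $R^{-980}$ in operator norm. A full cycle restores all windows, so its propagator $U$ satisfies

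$$\|[U,P_M]\|\le\delta=R^{-970}. \tag{S7}$$

Here we used that the two off-diagonal blocks of a unitary with respect to a finite-rank projector have equal norm.

The cycle must be repeated far more than $1/\delta$ times before the next stage takes over. The pause prevents the leakage from accumulating.

**Lemma 3 (repetition).** *One can choose $s_k$ so that, outside a set of quasimomenta of measure $CR^{-170}$, the propagator $U_k$ of cycle $k$ obeys*

$$\|(1-P_M)U_k^nP_M\|\le R^{-500}\qquad\text{for all } 0\le n\le R^{9D+144}.$$

*Proof.* Exclude $\mathcal E_k$ and the quasimomenta within $R^{-170}$ of an integer. Let $U$ be the propagator without the pause, so that $U_k=e^{-is\hat p^2}U$. Put $P'=P_{R^9}$, of rank $d\le3R^9$.

By (S1) and polar decomposition, $U$ differs on $\mathrm{Ran}\,P'$ by at most $2\delta'$ from a unitary $U'$ of that space, where $\delta'=R^{9(1-K)}$. By (S7), $U'$ is within $C\delta$ of a direct sum $U_{\rm in}\oplus U_{\rm out}$ of unitaries on $\mathrm{Ran}\,P_M$ and $\mathrm{Ran}(P'-P_M)$.

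The eigenphases of $e^{-is\hat p^2}U_{\rm in}$ and $e^{-is\hat p^2}U_{\rm out}$ can be labelled analytically in $s$ (18). Each has derivative $-\langle\hat p^2\rangle$ in its eigenvector. The difference between an inner and an outer eigenphase is therefore monotone, with speed between $R^{-166}$ and $R^{18}$. For $s\in[0,1/R]$ it passes near a multiple of $2\pi$ at most $CR^{17}$ times.

Summing over the at most $d^2$ pairs, the two spectra come within $\eta=R^{-400}$ of each other on a set of $s$ of measure at most $CR^{18+17+166}\eta$. This is a fraction $CR^{-198}$ of the interval. By Fubini's theorem, some $s$ separates the spectra by $\eta$ for all $q$ outside a further set of measure $CR^{-198}$.

For these $q$, integrate the resolvent of $e^{-is\hat p^2}U'$ around the boundary of the union of discs of radius $\eta/2$ centred on the inner spectrum. This gives an invariant projector within $Cd\delta/\eta$ of $P_M$. The leakage after $n$ cycles is at most $Cd\delta/\eta+2n\delta'\le R^{-500}$. ∎

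**Proof of the theorem.** For a time interval beginning at $t'$, define the excess displacement

$$\Delta=\int U(t,t')^\dagger(2\hat p-v)\,U(t,t')\,dt .$$

Over $[t_0,t]$ this is the operator $x(t)-x(t_0)-v(t-t_0)$. Excess displacements of consecutive intervals add, with the later one applied to the evolved state.

*Starting times.* Call $t_0$ *good at stage $k$* if it lies in no slot of that stage, the next such slot is at least $\tau/R$ away, and the next closing slot is at least $R^{D+14}$ away. Because of the position of the origin, every $t_0$ is good at all sufficiently high stages. For the same reason, the times that fail at stage $k$ fill at most a fraction $C/N_k$ of any interval $[-t,t]$.

Let $t_0$ be good at all stages from $k$ on. Let $t_k$ be the end of the first closing slot of stage $k$ after $t_0$. Then

$$R^{D+14}\le t_k-t_0\le CR^{D+15}.$$

No slot of stage $k+1$ occurs before $t_0+3T_k$, and no slot of a higher stage occurs before $t_{k+1}$.

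Fix an initial vector in a fibre with $\|(1+|\hat p|)^{200}\psi\|\le1$. On $[t_0,t_{k+1}]$, (S2) with $N=R^{81}$ gives $\|\hat p^2\chi\|\le CR^{162}$ for the evolved state and for the projections and error vectors $\chi$ used below. Since $\|\hat p\chi\|^2\le\|\chi\|\,\|\hat p^2\chi\|$, an error of norm $CR^{-170}$ changes the velocity by at most $CR^{-4}$. We call such errors *negligible*.

For now, assume that $q$ lies outside $\mathcal E_k$, $\mathcal E_{k+1}$ and the exceptional set of Lemma 3.

*One stroke.* Start a stroke in a level with $R<|p|\le M$. In the $j$th segment of a round, after the slot, the state is $u_{\pi_j(p)}(t)$ up to a phase and a negligible error. Moreover,

$$\|(\hat p-\pi_j(p))\,u_{\pi_j(p)}\|\le C/M .$$

During the slots the velocity is at most $CR^9$ by (S2), and they fill a fraction of at most $CR^{-100}$ of the time. By (S6), the complete rounds contribute at most $CR^{-4}T_{\rm s}$ to $\|\Delta e_p\|$.

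We sum the squares over the $O(R^4)$ levels. An incomplete round contributes at most $CR^9T_{\rm s}/R^{11}$ in operator norm. Thus, over any initial part of a stroke,

$$\|\Delta(P_M-P_R)\|\le CR^{-2}T_{\rm s},\qquad \|\Delta P_R\|\le CR\,T_{\rm s}. \tag{S8}$$

For the second bound, the state stays in $\mathrm{Ran}\,P_R$ at the ends of the segments, up to a negligible error. We then apply (S2) with $N=R$ between the slots.

*One cycle.* Split a unit vector in $\mathrm{Ran}\,P_M$ into its window components $\psi_i$. In $R^3$ consecutive strokes, each component visits window 0 once. Also $\sum_i\|\psi_i\|\le R^{3/2}$. Over any part of a cycle that begins with a stroke, (S8) therefore gives

$$\|\Delta P_M\|\le CR^{-2}T_k+CR^{5/2}T_{\rm s}\le CR^{-1/2}T_k. \tag{S9}$$

*One stage.* The part of the initial state above momentum $R/2$ is negligible. By (S1) and Lemma 2, the rest stays in $\mathrm{Ran}\,P_R$ until the first closing slot. At $t_k$ it therefore lies in window 1.

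It avoids window 0 for the next $R^3-1$ strokes. For $t$ in this period, (S8) bounds the excess displacement over $[t_k,t]$ by

$$CR^{-2}(t-t_k+T_{\rm s})\le CR^{-1}(t-t_0).$$

For later $t\le t_{k+1}$ we have $t-t_0\ge T_k/2$. After one partial cycle, the drive consists of runs of cycle $k$, separated by $O(R^{135})$ slots of stage $k+1$. Each of these blocks, except the closing one at the very end, leaves the levels $|p|\le M$ in place up to phases and an error $O(R^{-9000})$. By Lemma 3, the state is in $\mathrm{Ran}\,P_M$ at the start of every cycle, up to the negligible error $CR^{135-500}$. So (S9) applies to every cycle.

Since $t_0$ is good, the slots of stage $k+1$ fill at most a fraction $CN_{k+1}^{-99}$ of $[t_0,t]$. The velocity in them is at most $CN_{k+1}^9$. Altogether,

$$\|\Delta_{[t_k,t]}\,\psi(t_k)\|\le CR^{-1/2}(t-t_0)\qquad(t_k\le t\le t_{k+1}). \tag{S10}$$

The excluded fibres have measure $CR^{-170}$, and the velocity in them is at most $CR^{81}$. For a state as in (c), the weighted norms of the fibre components are bounded uniformly in $q$. The excluded fibres then add only $CR^{-4}(t-t_0)$ to the root mean square. Hence (S10) holds for the whole cloud, and by linearity for mixtures.

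*All times.* Let $t_k\le t\le t_{k+1}$, with $t_0$ good from stage $k-1$ on. Split $[t_0,t]$ at $t_{k-1}$ and $t_k$. On the first piece the velocity is at most $CN_k$ and the duration is at most $CN_{k-1}^{D+15}$, so it contributes at most $C(t-t_0)/N_k$. Applying (S10) to the other two pieces gives

$$\langle\Delta^2\rangle^{1/2}\le CN_{k-1}^{-1/2}(t-t_0).$$

Since $t-t_0\le CN_{k-1}^{81(D+15)}$, this is the first bound in (2), with $c=1/[162(D+15)]$. The second follows from $\langle\hat p^2\rangle\le CN_k^{162}$ and $t-t_0\ge N_k^D$.

If $t_0$ is good from stage $k_0$ on, we may take $t_*=CN_{k_0+1}^{D+15}$. The other starting times have upper density at most $C/N_{k_0}$. This proves (c).

For a smooth, compactly supported momentum wavefunction, the initial position has finite variance. Then (b) follows from (c) and Chebyshev's inequality. Such states are dense, and unitary evolution preserves the distance between states, so (b) holds for all pure states. Dominated convergence extends it to mixtures.

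*Almost periodicity.* By construction, $T_k=n_kT_{k-1}+s_k$ with an integer $n_k$. Within cycle $k$, all copies of cycle $k-1$ start at multiples of $T_{k-1}$. Define

$$T_k^*=T_k+\sum_{l>k}\frac{s_l}{n_{k+1}\cdots n_l}.$$

Then $T_l^*=n_lT_{l-1}^*$ and $n_{l+1}(T_l^*-T_l)\le2/N_{l+1}$. Consequently, the starting times of any two copies of cycle $k$ differ by a multiple of $T_k^*$, up to $C/N_{k+1}$.

Since $\dot A$ is bounded, $A$ is within $C/N_{k+1}$ of a $T_k^*$-periodic function on all these copies. The remaining times lie in slots of higher stages and have upper density at most $C/N_{k+1}$. This proves (a).

*Necessity.* If $V_1V_2\sin\phi=0$, the potential is even about some point. A state that is even about this point remains so under every drive. Its position distribution stays symmetric, so $x(t)/(t-t_0)$ cannot converge to a non-zero constant. ∎
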